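\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\co{\colon\thinspace}
\newcommand\pd{\partial}
\newcommand\bt{\bullet}
\newcommand\Z{\mathbb{Z}}
\newcommand\Zl{\mathbb{Z}_{\ell}}
\newcommand\Ql{\mathbb{Q}_{\ell}}
\newcommand\Fl{\mathbb{F}_{\ell}}
\newcommand\bD{\mathbb{D}}
\newcommand\bE{\mathbb{E}}
\newcommand\bL{\mathbb{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\HH{\mathrm{H}}
\newcommand\dd{\mathrm{d}}
\newcommand\oR{\mathbf{R}}
\newcommand\cHom{\mathcal{H}\!\mathit{om}}
\newcommand\proet{\mathrm{pro\acute{e}t}}
\newcommand\tr{\mathrm{tr}}
\newcommand\uline{\underline}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\cone{cone}
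\DeclareMathOperator\coker{coker}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\map{map}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's theorem that Poincar\'e, Tate and Poitou--Tate duality induce weighted shifted symplectic and Lagrangian structures on derived analytic moduli of $\ell$-adic sheaves. The trace is represented by a measure on a profinite set, and the forms are integrals against that measure. Since this makes sense on chains, for every test algebra, no resolutions of algebras or model structures are needed, and one construction covers all cases. For smooth schemes we also show that the structures are non-degenerate at every point, with no constructibility hypothesis.
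\end{abstract}

\title[Shifted symplectic structures on $\ell$-adic moduli by integration]{Shifted symplectic structures on moduli of $\ell$-adic local systems and Galois representations by integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{Pri}, Pridham showed that the duality pairings of \'etale and Galois cohomology come from shifted symplectic structures on derived moduli stacks. For number fields, this confirmed Kim's prediction \cite[\S 10]{Kim} that global Galois representations form a Lagrangian in the space of local ones. Here we give a short proof of Pridham's theorem, which uses his definitions but none of his results, and which removes a hypothesis from its applications.

The data are a derived Artin stack $F$, a morphism $\pd X\to X$ of (possibly simplicial) schemes, a rank $1$ lisse sheaf $\bE$ such as $\Zl(1)$, and a trace on the $d$th cohomology of $\bE^{\ten m}$ relative to $\pd X$. Write $\cM_X$ for the weighted derived moduli functor of $F$-valued pro-\'etale sheaves on $X$, and $\cM_X^{wd}$ for the locus where weak duality holds (Definitions \ref{modulidef} and \ref{wddef}).

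\begin{theorem*}
Let $F$ carry an $n$-shifted pre-symplectic structure.
\begin{enumerate}
\item The map $\cM_X\to\cM_{\pd X}$ has a natural $(n-d+1)$-shifted isotropic structure of weight $m$. When $\pd X=\emptyset$, this is an $(n-d)$-shifted pre-symplectic structure of weight $m$ on $\cM_X$.
\item If $F$ is symplectic, then $\cM_{\pd X}^{wd}$ is symplectic and $\cM_X^{wd}\to\cM_{\pd X}^{wd}$ is Lagrangian. In particular, $\cM_X^{wd}$ is symplectic when $\pd X=\emptyset$.
\item If moreover $X$ is a normal Noetherian scheme and the trace induces a duality on finite $\Fl$-local systems, then $\cM_X^{wd}=\cM_X$.
\end{enumerate}
\end{theorem*}

The three parts are Propositions \ref{isoprop}, \ref{Lagprop} and \ref{normalprop}. Parts (1) and (2) are \cite[Corollaries 5.5, 5.11 and 5.16]{Pri}, and restricting to weight $0$ with $\bE=\Zl$ gives the unweighted Corollaries 3.4, 3.22 and 3.30 there. Part (3) applies to smooth schemes over separably closed, finite and local fields, and over local and global rings of integers (Corollary \ref{arithcor}). In those cases \cite{Pri} obtains non-degeneracy at the points where the cotangent complex of $F$ has a constructible integral model.

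Section \ref{algsn} sets up the test algebras. The analysis needed for (1) and (2) is a single application of Baire's theorem, Lemma \ref{exactlemma}.

In Section \ref{tracesn}, we replace $X$ with a simplicial profinite set. Because $\Ql/\Zl$ is injective, the trace is then given by a $\Zl$-valued measure $\mu$, and the form at a point $x$ is
\[
 \int x^*\omega\,\dd\mu .
\]
Integration commutes strictly with every bounded linear map. Applied to algebra homomorphisms, this makes the form natural. Applied to the de Rham differential, it makes the form closed. Applied to contractions, it identifies the pairing on tangent complexes with the cup product.

This is where the saving lies. In \cite{Pri}, the trace is extended to analytic coefficients by successive limits and colimits in the derived category, and the form is built on quasi-free algebras. Passing from those to the moduli functor uses factorisation lemmas, a comparison with a model category of algebras with entire functional calculus \cite[\S 1.2]{Pri}, and for weights a second comparison through pro-objects \cite[\S 4.1]{Pri}. None of these steps occurs here. The symplectic, Lagrangian, weighted and unweighted cases also become one argument.

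Section \ref{dualsn} proves (3). Its only arithmetic input is classical duality with finite coefficients.

Transgression of forms goes back to \cite{AKSZ} and \cite[\S 2.1]{PTVV}, with boundaries added in \cite{Cal} and twists in \cite{GR,CS}. Ant\'onio \cite{Ant} treated $\ell$-adic local systems on smooth proper varieties. From \cite{Pri} we keep the definitions, and also three ideas: continuous sections of Banach surjections, the map from algebraic to analytic forms, and Postnikov d\'evissage. For a proper curve, Pappas \cite{Pap} already uses a fundamental cycle in $\Zl[\![\pi_1^2]\!]$, and our measure is its generalisation to the pro-\'etale homotopy type of \cite[Remark 4.2.9]{BS} and \cite{HHL,Mef}. Duality for families of Galois representations is due to Nekov\'a\v{r} \cite{Nek} and Pottharst \cite{Pot}. Section \ref{dualsn} adapts their methods, and the reduction to closed points in \cite{KPX}, to perfect complexes on schemes.

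We do not reprove the other results of \cite{Pri}, namely those on representability, formality, Iwasawa-theoretic criteria for weak duality, crystalline conditions and Poisson structures. As there, the theorem concerns moduli functors, and its structures pull back to any stack formally \'etale over $\cM_X^{wd}$.

\tableofcontents

\smallskip\paragraph{\it Notation and terminology}
Fix a complete discretely valued field $K$ of characteristic $0$ and residue characteristic $\ell$, with uniformiser $\varpi$. Affinoid means strictly affinoid, and CDGAs live in non-negative chain degrees. A weighted object is a $\Z$-graded one, $M=\bigoplus_r\cW_rM$, and we set $\cW_s(M\{r\}):=\cW_{s+r}M$. Limits and internal $\cHom$'s of weighted complexes are formed weight by weight. We write $|V|$ for the space associated to a complex by good truncation and Dold--Kan denormalisation. Tensor products and duals of dg modules are derived, except for those built from modules of differentials.

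\section{Dagger dg algebras and shifted symplectic structures}\label{algsn}

\subsection{Continuous functions}

\begin{definition}
An \emph{ind-Banach space} is a $K$-vector space $V$ presented as the union of a sequence of Banach spaces $V_1\subset V_2\subset\dots$ with continuous inclusions. A linear map $V\to V'$ is \emph{bounded} if it sends each $V_i$ continuously to some $V'_j$. For a profinite set $S$, let $\cC(S,V)$ be the union of the spaces of continuous functions $S\to V_i$.
\end{definition}

The next proof follows that of Grothendieck's factorisation theorem. See \cite[\S\S 8, 10]{Sch} for the facts about Banach spaces.

\begin{lemma}\label{exactlemma}
If $V'\xrightarrow{a}V\xrightarrow{b}V''$ are bounded maps forming an exact sequence of vector spaces, then $\cC(S,V')\to\cC(S,V)\to\cC(S,V'')$ is exact.
\end{lemma}
\begin{proof}
A function killed by $b$ takes values in one of the Banach spaces $Z=V_i\cap\ker b$. The fibre products $V'_j\by_VZ$ are closed in $V'_j\by Z$, and their images cover $Z$. By Baire's theorem one of these images is not meagre, so the open mapping theorem makes $V'_j\by_VZ\to Z$ open and surjective. Since $K$ is discretely valued, $Z$ has an orthonormal basis for an equivalent norm. Lifting the basis to a bounded family gives a continuous section, and composing with the section lifts our function.
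\end{proof}

\subsection{Test algebras}

A \emph{quasi-dagger algebra} $R$ is a quotient of
\[
 \bigcup_{\rho_j>r_j}K\langle x_1/\rho_1,\dots,x_a/\rho_a\rangle
\]
for some radii $r_j\ge0$. These rings are Noetherian \cite{Gun,GK}. Letting $\rho$ decrease to $r$ through roots of elements of $|K^{\by}|$ presents $R$ as a union of affinoid algebras $R_1\subset R_2\subset\dots$.

Finite modules over affinoid algebras have canonical Banach topologies, for which module and algebra homomorphisms are continuous \cite[\S\S 3.7.3, 6.1.3]{BGR}. Thus an $R$-module with countably many generators $e_1,e_2,\dots$ is an ind-Banach space, with steps $\sum_{j\le i}R_ie_j$, and all $R$-linear maps between such modules are bounded.

\begin{definition}
A \emph{test algebra} is a weighted $K$-CDGA $A$ such that $R:=\cW_0A_0$ is a quasi-dagger algebra and $A$ is countably generated as an $R$-module. Morphisms are weighted CDGA morphisms which are bounded on $R$, and hence on $A$.

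Coefficient modules $M$ will be weighted dg $A$-modules, countably generated over $R$. We call $M$ \emph{coherent} if it is bounded below in chain degree and each $\HH_iM$ is a finite $R$-module. We call $A$ coherent if it is so as a module.
\end{definition}

The weighted localised dagger dg algebras of \cite{Pri}, and their quasi-free replacements, are coherent test algebras.

\begin{remark}
Boundedness of morphisms is needed just to define the moduli functor. It is automatic when the radii are $0$ or roots of elements of $|K^{\by}|$, which includes the setting of \cite{GK}. Indeed, take a homomorphism $R\to R'$. Variables of radius $0$ lie in the Jacobson radical, so maximal ideals of $R'$ have finite codimension by \cite[\S 1]{GK}. By Krull's theorem, the ideals $J$ of finite codimension then intersect in $0$. The maps from $R_i$ and $R'_j$ to $R'/J$ are continuous, so $R_i\by_{R'}R'_j$ is a Banach space. As in Lemma \ref{exactlemma}, it surjects onto $R_i$ for some $j$.
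\end{remark}

Let $\dd\co A\to\Omega^1_A$ be the universal bounded derivation. It is obtained from K\"ahler differentials by imposing the relations $\dd f=\sum_j(\pd f/\pd x_j)\dd x_j$ on $R$. The exterior powers $\Omega^p_A$ are countably generated and functorial in $A$, and the de Rham differential between them is bounded.

\subsection{Shifted symplectic structures}

We consider functors $\cM$ from test algebras to spaces which are \emph{homotopy-preserving}, meaning that they invert quasi-isomorphisms.

\begin{definition}
With the total de Rham differential on the product, set
\[
 \cA_m(A,s):=\Big|\prod_{p\ge2}\cW_m\Omega^p_A[s+2-p]\Big|.
\]
An \emph{$s$-shifted pre-symplectic structure of weight $m$} on $\cM$ is a homotopy-coherent natural transformation $\cM\to\cA_m(-,s)$. An \emph{isotropic structure} on $g\co\cM\to\cN$ is a pre-symplectic structure on $\cN$ together with a null-homotopy of its pullback to $\cM$.
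\end{definition}

\begin{remark}
In \cite[\S 4.2]{Pri}, the target is the left-derived functor of $\cA_m(-,s)$. By definition, a left-derived functor is the terminal homotopy-preserving functor mapping to the original one. Since $\cM$ is homotopy-preserving, a structure as above therefore lifts uniquely to one in that sense. Concretely, the derived form at $x\in\cM(A)\simeq\cM(\tilde A)$ is our form on a quasi-free replacement $\tilde A$. We will never have to construct $\tilde A$.
\end{remark}

Call $\cM$ \emph{homogeneous} if it sends $A\by_BC$ to the homotopy fibre product whenever $A\to B$ is a square-zero extension and $C\to B$ is surjective. For $x\in\cM(A)$ and $M$ in non-negative chain degrees, let $T_x(M)$ be the homotopy fibre of $\cM(A\oplus M)\to\cM(A)$ over $x$. When $A$ is coherent, a \emph{cotangent complex} at $x$ is a weighted $A$-module $\bL_x$, bounded below and with finite homology in each weight and degree, together with a natural map
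\[
 T_x(M)\to\map_A(\bL_x,M)
\]
which is an equivalence for coherent $M$. The morphism $(1,\dd)\co A\to A\oplus\Omega^1_A$ gives a canonical element of $T_x(\Omega^1_A)$, and hence a map $\bL_x\to\Omega^1_A$.

Now let $g\co\cM\to\cN$ be a map of homogeneous functors with cotangent complexes, carrying an $(s+1)$-shifted isotropic structure of weight $m$. A \emph{point of $g$} consists of a morphism $B\to A$ of coherent test algebras, points $y\in\cN(B)$ and $x\in\cM(A)$, and a path between their images in $\cN(A)$. It induces a map
\[
 \bL_{g,x}:=\cone(\bL_{g(x)}\to\bL_x)\longrightarrow Q:=\cone(\Omega^1_B\ten_BA\to\Omega^1_A).
\]
The $2$-form terms of the isotropic structure give a cocycle in $\cone(\Omega^2_B\to\Omega^2_A)$. Antisymmetrising turns it into a cocycle $\eta\in Q\ten_A\Omega^1_A$ of degree $s$ and weight $m$. The following spells out the condition of \cite[\S 4.2]{Pri}, which we impose at all points rather than just on quasi-free algebras.

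\begin{definition}\label{nondegdef}
The isotropic structure is \emph{non-degenerate} if there are quasi-isomorphisms $\theta_x\co\bL_{g,x}^{\vee}\to\bL_x\{m\}[s]$, natural in $x$, such that at every point of $g$ the composite
\[
 Q^{\vee}\to\bL_{g,x}^{\vee}\xrightarrow{\theta_x}\bL_x\{m\}[s]\to\Omega^1_A\{m\}[s]
\]
is contraction with $\eta$.

An $s$-shifted pre-symplectic structure on $\cM$ can be regarded as an $(s+1)$-shifted isotropic structure on $\cM\to *$, and is \emph{symplectic} if the latter is non-degenerate. A non-degenerate isotropic structure with symplectic target is \emph{Lagrangian}.
\end{definition}

\section{Shifted symplectic structures associated to a trace}\label{tracesn}

\subsection{Moduli functors}

A \emph{pair} will mean a morphism $\pd X\to X$ of simplicial quasi-compact quasi-separated schemes. Schemes are regarded as constant simplicial objects, and the extra generality is only there to accommodate tubular neighbourhoods. Derived sections over a simplicial scheme are the homotopy limit of those over its terms. We write $\oR\Gamma_c(X,-)$ for the cocone of $\oR\Gamma(X,-)\to\oR\Gamma(\pd X,-)$.

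Every quasi-compact scheme has a pro-\'etale cover by an affine scheme which is w-contractible, meaning that all its pro-\'etale covers split \cite[Theorem 1.5]{BS}. Covering matching objects inductively, choose hypercovers $U_{\bt}\to X$ and $U'_{\bt}\to\pd X\by_XU_{\bt}$ with w-contractible affine terms. If a presheaf $\cG$ sends finite disjoint unions to products, then hypersheafification does not change its values on such schemes, so
\begin{equation}\label{descent}
 \oR\Gamma(X_{\proet},\cG)\simeq\holim_{q\in\Delta}\cG(U_q),
\end{equation}
and similarly for $\pd X$. For \'etale sheaves this is \'etale cohomology \cite[Corollary 5.1.6]{BS}.

Fix a rank $1$ lisse $\Zl$-sheaf $\bE$ on $X$, and note that it is trivial on each $U_q$. Fix also a derived Artin stack $F$ over $K$. We use the standard facts \cite{Lur} that $F$, as a functor on CDGAs, is homotopy-preserving and homogeneous, preserves finite products, and has a cotangent complex $\bL_F$.

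\begin{definition}\label{modulidef}
For a weighted complex $M$ of ind-Banach spaces with bounded differential, define a cosimplicial complex by
\[
 C^q_X(M):=\bigoplus_r\cC(\pi_0U_q,\cW_rM)\ten_{\cC(\pi_0U_q,\Zl)}\bE^{\ten r}(U_q).
\]
Let $C_X(M)$ be its product total complex. Define $C_{\pd X}$ likewise using $U'_{\bt}$, and let $C_c(M)$ be the cocone of $C_X(M)\to C_{\pd X}(M)$. For a test algebra $A$, set
\[
 \cM_X(A):=\holim_{q\in\Delta}F(C^q_X(A)).
\]
\end{definition}

By \eqref{descent}, $\cM_X$ is independent of the hypercover, and is the functor written $F(X_{\proet},\bE,-)$ in \cite[Definition 5.2]{Pri}. Lemma \ref{exactlemma} says that $C^q_X$ is exact. It therefore preserves quasi-isomorphisms, good truncations, square-zero extensions and fibre products of surjections. Hence $\cM_X$ is homotopy-preserving and homogeneous.

\subsection{Pre-symplectic and isotropic structures}

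\begin{definition}
Write $\bD:=\bE^{\ten m}$. A \emph{trace} of degree $d$ and weight $m$ is a $\Zl$-linear map
\[
 \tr\co\HH^d_c(X,\bD\ten\Ql/\Zl)\to\Ql/\Zl .
\]
\end{definition}

\begin{examples}\label{traceex}\
\begin{enumerate}
\item The traces of \cite{Pri} are maps $\HH^d_c(X,\bD/\ell^j)\to\Z/\ell^j$, compatible with reduction, in situations with no cohomology above degree $d$. Reduction is then surjective on $\HH^d_c$, so these maps are also compatible with the inclusions $\bD/\ell^j\to\bD/\ell^{j+1}$. Their colimit is a trace in our sense.
\item A trace on $(X,\pd X)$ induces one of degree $d-1$ on $(\pd X,\emptyset)$, via the connecting homomorphism.
\item If $X_{\infty}\to X$ is a Galois cover with group $\Zl$ and generator $\gamma$, then on $\ell$-power torsion sheaves $\oR\Gamma_c(X,-)$ is the cocone of $\gamma-1$ acting on $\oR\Gamma_c(X_{\infty},-)$. The connecting homomorphism gives $X_{\infty}$ a trace of degree $d-1$. Thus this section also covers the structures over cyclotomic fields in \cite[\S 3]{Pri}.
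\end{enumerate}
\end{examples}

\begin{lemma}\label{intlemma}
A trace gives rise to chain maps
\[
 \textstyle\int\co C_c(M)\to\cW_mM[-d]
\]
which commute strictly with all bounded weight-preserving linear maps. Up to natural homotopy, they depend only on the trace.
\end{lemma}
\begin{proof}
Let $D^{\bt}$ be the cocone of $\bD(U_{\bt})\to\bD(U'_{\bt})$. By \eqref{descent}, the source of $\tr$ is a submodule of $\coker(D^{d-1}\to D^d)\ten\Ql/\Zl$. Since $\Ql/\Zl$ is injective, $\tr$ extends to that module. By adjunction we get a linear map
\[
 \mu\co D^d\to\End(\Ql/\Zl)=\Zl
\]
which kills coboundaries.

Trivialising $\bD$ identifies $D^q$ with $\cC(S_q,\Zl)$ for $S_q:=\pi_0U_q\sqcup\pi_0U'_{q-1}$, so $\mu$ is a measure on $S_d$. For a locally constant function $f$ from $S_d$ to a Banach space $V$, put
\[
 \textstyle\int f:=\sum_{v\in V}\mu(1_{f^{-1}(v)})\,v .
\]
The ultrametric inequality gives $\|\int f\|\le\sup\|f\|$, so $\int$ extends continuously to $\cC(S_d,V)$. It commutes with continuous linear maps, so extends to ind-Banach spaces. It kills the coboundary of $hv$ for $h\in D^{d-1}$ and $v\in V$, and such functions span a dense subspace of $\cC(S_{d-1},V)$, so it kills all coboundaries. The required chain map projects to the summand with $r=m$ and $q=d$, and then integrates.

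By injectivity again, two choices of $\mu$ differ by a map factoring through $D^d\to D^{d+1}$. Integration against the resulting measure on $S_{d+1}$ is a natural homotopy. Finally, two choices of hypercovers have a common refinement, from which a measure can be pushed forward to both.
\end{proof}

From now on, we fix a trace of degree $d$ and weight $m$.

\begin{proposition}\label{isoprop}
An $n$-shifted pre-symplectic structure $\omega$ on $F$ induces an $(n-d+1)$-shifted isotropic structure of weight $m$ on $\cM_X\to\cM_{\pd X}$, naturally in $(F,\omega)$.
\end{proposition}
\begin{proof}
Composing with the map from derived forms to K\"ahler forms, $\omega$ gives maps
\[
 F(E)\to\Big|\prod_{p\ge2}\Omega^p_{E/K}[n+2-p]\Big|,
\]
natural in the CDGA $E$. The de Rham differential of a test algebra $A$ is bounded and preserves weights, so it acts pointwise on the algebra $C^q_X(\Omega^{\bt}_A)$. The universal property of K\"ahler forms thus gives maps $\Omega^p_{E/K}\to C^q_X(\Omega^p_A)$ for $E=C^q_X(A)$, commuting with both differentials. On taking homotopy limits over $q$, we obtain
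\[
 \cM_X(A)\to\Big|\prod_{p\ge2}C_X(\Omega^p_A)[n+2-p]\Big|,\qquad x\mapsto x^*\omega,
\]
compatibly with the corresponding map for $\pd X$.

Now consider the maps
\[
 C_X(\Omega^p_A)\to C_{\pd X}(\Omega^p_A)\to C_c(\Omega^p_A)[1]\xrightarrow{\int}\cW_m\Omega^p_A[1-d].
\]
By Lemma \ref{intlemma}, they commute with the de Rham differential and with morphisms of test algebras. The last two therefore give a transformation $\cM_{\pd X}\to\cA_m(-,n-d+1)$. The composite of the first two has the canonical null-homotopy of a cone, and this is the isotropic structure.
\end{proof}

The form on $\cM_{\pd X}$ is the one which the same construction attaches to $(\pd X,\emptyset)$ with the trace of Example \ref{traceex}(2), the measure being the restriction of $\mu$ to $\pi_0U'_{d-1}$.

\subsection{Symplectic and Lagrangian structures}

Let $A$ be a coherent test algebra. A \emph{perfect module} $N$ over $(X,A)$ is a Cartesian system of perfect modules $N^q$ over the algebras $C^q_X(A)$. For an $A$-module $M$, define the weighted $A$-module
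\[
 \Gamma(N,M):=\bigoplus_r\holim_{q\in\Delta}\big(N^q\ten_{C^q_X(A)}C^q_X(M\{r\})\big),
\]
with the $r$th summand in weight $r$. Let $\Gamma_c(N,M)$ be the cocone of restriction to $\pd X$. We write $\Gamma_?$ for either functor, and omit $M$ when $M=A$, so that $\cW_r\Gamma_?(N)=\oR\Gamma_?(X,N\ten\bE^{\ten-r})$. Cup product followed by integration is an $A$-linear pairing
\begin{equation}\label{pairing}
 \Gamma_c(N)\ten_A\Gamma(N^{\vee},M)\to\bigoplus_rC_c(M\{r\})\xrightarrow{\int}M\{m\}[-d].
\end{equation}

The ring $\HH_0A$ is Noetherian and has finitely many weights. Its reduced quotient $\bar A$ therefore lies in weight $0$, and is a quasi-dagger algebra. Write $\bar N$ for the base change of $N$ to $\bar A$.

\begin{definition}\label{wddef}
Say that $N$ satisfies \emph{weak duality} if the following hold for both $P=\bar N$ and $P=\bar N^{\vee}$.
\begin{enumerate}
\item[(a)] The complexes $\cW_r\Gamma_?(P)$ are perfect over $\bar A$, with Tor-amplitude in an interval $[-t,t]$ independent of $r$, and they commute with base change to quasi-dagger $\bar A$-algebras.
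\item[(b)] The pairing $\Gamma_c(P)\ten_{\bar A}\Gamma(P^{\vee})\to\bar A\{m\}[-d]$ is perfect.
\end{enumerate}
When $F$ is symplectic, so that $\bL_F$ is perfect, let $\cM^{wd}_X(A)\subset\cM_X(A)$ consist of the points $x$ for which $x^*\bL_F$ satisfies weak duality.
\end{definition}

The condition is stable under base change and depends only on $\bar A$. Thus $\cM^{wd}_X$ is a homogeneous subfunctor, on coherent algebras, with the same tangent spaces as $\cM_X$. The pairings map the exact triangle $\oR\Gamma_c(X,-)\to\oR\Gamma(X,-)\to\oR\Gamma(\pd X,-)$ for $P$ to the dual of that for $P^{\vee}$. By the five lemma, $\cM_X^{wd}$ therefore maps to $\cM^{wd}_{\pd X}$.

\begin{remark}
This locus contains the one in \cite{Pri}. For $N=x^*\bL_F$ we have $N^{\vee}\simeq N[n]$, so in a single weight (a) and (b) follow by base change from the conditions of \cite[Definitions 3.15 and 3.28]{Pri}. The weighted theory there imposes those conditions on every twist by $\bE$. Given (b), uniformity of $t$ just says that the resulting cotangent complexes are bounded below, as \cite{Pri} also requires.
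\end{remark}

\begin{lemma}\label{devlemma}
Suppose that $N$ satisfies weak duality, and put $L:=\Gamma_c(N)\{-m\}[d]$. Then $L$ is bounded below, with finite homology in each weight and degree, and its formation commutes with base change. For coherent $M$, the pairing \eqref{pairing} induces a quasi-isomorphism
\[
 \Gamma(N^{\vee},M)\to\cHom_A(L,M).
\]
\end{lemma}
\begin{proof}
Call $M$ elementary if it is a finite $\bar A$-module placed in a single weight. For such $M$, condition (a) applied to the algebra $\bar A\oplus M$ gives $\Gamma_?(P,M)\simeq\Gamma_?(P)\ten_{\bar A}M$, which lies in degrees $[-t,t]$. Each homology group of a coherent module is a finite extension of elementary modules, by filtering with powers of the nilradical. Moreover $\Gamma_?(N,-)$ and $\Gamma_?(N^{\vee},-)$ preserve exact triangles and limits of Postnikov towers, since $C^q_X$ and $C^q_{\pd X}$ are exact and each $N^q$ is perfect.

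It follows that $\Gamma_c(N,-)$ sends coherent modules in chain degrees $\ge i$ to modules in chain degrees $\ge i-t$, with finite homology in each weight and degree. The map
\[
 \Gamma_c(N)\ten_AM\to\Gamma_c(N,M)
\]
is a quasi-isomorphism when $M$ is a finite cell module. Every coherent module receives maps from finite cell modules with cones in arbitrarily high degrees, so the map is a quasi-isomorphism for all coherent $M$. In particular, $\Gamma_c(N)\ten_A\bar A\simeq\Gamma_c(\bar N)$. Compatibility with base change now follows from (a), because $-\ten_A\bar A$ detects quasi-isomorphisms between modules which are bounded below.

For elementary $M$, the map in the statement is thus obtained by tensoring (b) with $M$, so is a quasi-isomorphism. The general case follows by taking extensions and Postnikov limits.
\end{proof}

\begin{proposition}\label{Lagprop}
If $\omega$ is symplectic, then the structure of Proposition \ref{isoprop} makes $\cM^{wd}_{\pd X}$ symplectic and $g\co\cM_X^{wd}\to\cM^{wd}_{\pd X}$ Lagrangian.
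\end{proposition}
\begin{proof}
It suffices to show that $g$ is non-degenerate, since that statement for $(\pd X,\emptyset)$ says that $\cM_{\pd X}^{wd}$ is symplectic.

Take $x\in\cM^{wd}_X(A)$ and put $N:=x^*\bL_F$. Homotopy limits commute with fibres, so
\[
 T_x(M)\simeq\holim_{q\in\Delta}\map_{C^q_X(A)}(N^q,C^q_X(M))\simeq|\cW_0\Gamma(N^{\vee},M)|.
\]
By Lemma \ref{devlemma}, $\bL_x:=\Gamma_c(N)\{-m\}[d]$ is a cotangent complex at $x$, with dual $\Gamma(N^{\vee})$. The same holds on $\pd X$, so $\bL_{g,x}^{\vee}\simeq\Gamma_c(N^{\vee})$. The leading term $\omega_2$ of $\omega$ gives a quasi-isomorphism $N^{\vee}\to N[n]$. Applying $\Gamma_c$ to it, we obtain a natural quasi-isomorphism
\[
 \theta_x\co\bL_{g,x}^{\vee}\simeq\Gamma_c(N^{\vee})\to\Gamma_c(N)[n]=\bL_x\{m\}[n-d].
\]

It remains to compare $\theta_x$ with $\eta$ at a point $(B\to A,y,x)$ of $g$. Let $u\in\Gamma(N^{\vee},\Omega^1_A)$ be the canonical tangent vector. On $U_q$, it is the map $N^q\to C^q_X(\Omega^1_A)$ by which $1$-forms on $F$ were pulled back in Proposition \ref{isoprop}. The map $\bL_x\to\Omega^1_A$ is then $\alpha\mapsto\int\langle\alpha,u\rangle$. Over $\pd X$, the point $y$ factors $u$ through $\Omega^1_B\ten_BA$. The image of $u$ in $\Gamma(N^{\vee},Q)$ therefore lifts to an element $v\in\Gamma_c(N^{\vee},Q)$, and the map $Q^{\vee}\to\bL_{g,x}^{\vee}$ is $\xi\mapsto\xi(v)$.

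The $2$-form term of $x^*\omega$, antisymmetrised, is $\omega_2(u,u)$. Its lift $y^*\omega_2$ over $\pd X$ comes from the same factorisation of $u$ which defined $v$. Together they give the cocycle $\omega_2(v,u)\in C_c(Q\ten_A\Omega^1_A)$, and by construction $\eta=\int\omega_2(v,u)$. Every $\xi\in Q^{\vee}$ is $A$-linear, hence bounded, so it commutes with integration:
\[
 \textstyle(\xi\ten1)(\eta)=\int\omega_2(\xi(v),u)=\int\langle\theta_x(\xi(v)),u\rangle .
\]
As a map in $\xi$, the right-hand side is the composite in Definition \ref{nondegdef}.
\end{proof}

\section{Duality in families}\label{dualsn}

\subsection{Normal schemes}

\begin{definition}
Say that the pair satisfies \emph{duality modulo $\ell$} if for every finite $\Fl$-local system $L$ on $X$ and every $i\in\Z$, the trace induces a perfect pairing of finite groups
\[
 \HH^i_c(X,L\ten\bD)\by\HH^{d-i}(X,L^{\vee})\to\Fl .
\]
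\end{definition}

In particular, both cohomology theories then vanish on such $L$ outside degrees $[0,d]$. For Lemma \ref{latticelemma} and Proposition \ref{normalprop}, we assume that duality modulo $\ell$ holds and that $X$ is a normal Noetherian scheme. The boundary $\pd X$ remains arbitrary.

Write $\uline V$ for the pro-\'etale sheaf $U\mapsto\cC(\pi_0U,V)$. We use two general facts about the pro-\'etale site.
\begin{enumerate}
\item[(i)] For $R$ affinoid or quasi-dagger, perfect modules over $(X,R)$ are the dualisable complexes of $\uline R$-modules. Each is locally of the form $\uline{P_0}$ for a bounded complex $P_0$ of finite projective $R$-modules. If $R=\bigcup_iR_i$, each is defined over some $R_i$. See \cite[Lemmas 1.2 and 1.3, Theorem 1.6(4),(5)]{HRS}.
\item[(ii)] As $X$ is normal, every locally constant sheaf of sets on $X_{\proet}$ is a disjoint union of finite \'etale $X$-schemes \cite[Lemmas 7.3.9 and 7.4.10]{BS}.
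\end{enumerate}

Given an affinoid algebra $R$, let $R^o$ be the image of $\cO_K\langle x_1,\dots,x_a\rangle$ under a presentation of $R$. It is Noetherian and $\varpi$-adically complete. A \emph{lattice} in a finite $R$-module $V$ is a finite $R^o$-submodule $V^o$ spanning $V$.

\begin{lemma}\label{latticelemma}
Let $R$ be affinoid, and let $\cV$ be a sheaf of $\uline R$-modules locally of the form $\uline V$ with $V$ finite. Then $\cV$ has a subsheaf $\Lambda$ locally of the form $\uline{V^o}$ for a lattice $V^o$. The groups $\HH^i_?(X,\Lambda)$ and $\HH^i_?(X,\cV)$ are finite over $R^o$ and $R$ respectively, and vanish for $i\notin[0,d]$.
\end{lemma}
\begin{proof}
We may assume that $X$ is connected. By Lemma \ref{exactlemma}, $\uline V=V\ten_R\uline R$, so an automorphism of $\uline V$ over an affine $U$ is an invertible element of $\cC(\pi_0U,\End_RV)$. Since $\End_{R^o}V^o$ is open in $\End_RV$, such an element moves any lattice in a locally constant way. The lattices in $\cV$ thus form a locally constant sheaf of non-empty sets. By (ii), it has a component which is finite over $X$. Let $\Lambda$ be the sum of the lattices in that component.

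By (ii) again, $\Lambda/\varpi$ is given by a finite $(R^o/\varpi)[G]$-module, for a finite quotient $G$ of $\pi_1X$. Any such module $E$ is a filtered union of finite $\Fl[G]$-modules, so $\HH^i_?(X,E)=0$ for $i>d$. It is also a quotient of a finite free $(R^o/\varpi)[G]$-module, with kernel of the same type, and
\[
 \HH^i_?(X,(R^o/\varpi)[G])=\HH^i_?(X,\Fl[G])\ten_{\Fl}R^o/\varpi .
\]
Descending induction on $i$ therefore shows that $\HH^i_?(X,E)$ is always finite over $R^o$.

By \eqref{descent}, $\HH^i_?(X,\Lambda)$ is the cohomology of a complex of $\varpi$-adically complete modules, so is derived complete. Its reduction modulo $\varpi$ embeds in $\HH^i_?(X,\Lambda/\varpi)$. A derived complete module with zero reduction vanishes, so lifts of generators of the reduction generate $\HH^i_?(X,\Lambda)$. This proves the claims for $\Lambda$, and inverting $\varpi$ gives them for $\cV$.
\end{proof}

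\begin{proposition}\label{normalprop}
Every perfect module satisfies weak duality. Hence $\cM_X^{wd}=\cM_X$ for all symplectic $F$.
\end{proposition}
\begin{proof}
We first take a perfect module $P$ over an affinoid algebra $R$, locally of the form $\uline{P_0}$ with $P_0$ in cochain degrees $[a,b]$. Write $P_M:=P\ten_{\uline R}\uline M$.

\emph{Perfectness.} Let $M$ be a finite $R$-module. By Lemma \ref{exactlemma}, the cohomology sheaves of $P_M$ are locally $\uline{\HH^i(P_0\ten_RM)}$. Lemma \ref{latticelemma} then shows that $\oR\Gamma_?(X,P_M)$ has finite cohomology, lying in degrees $[a,b+d]$. Consider the map
\begin{equation}\label{proj}
 \oR\Gamma_?(X,P)\ten_RM\to\oR\Gamma_?(X,P_M).
\end{equation}
Its cone vanishes for free $M$, and lies in degrees $\le b+d$ for all $M$. The cone for $M$ is thus the shift by $[j]$ of the cone for a $j$th syzygy of $M$, for every $j$, so it vanishes. Hence $\oR\Gamma_?(X,P)$ is perfect, of Tor-amplitude in $[a,b+d]$.

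\emph{Base change.} For an affinoid $R$-algebra $R'$, the map $\oR\Gamma_?(X,P)\ten_RR'\to\oR\Gamma_?(X,P_{R'})$ is a map of perfect complexes, so can be tested at the residue fields $K'$ of maximal ideals of $R'$. Each $K'$ is finite over $K$, hence over both $R$ and $R'$. By \eqref{proj}, both fibres are $\oR\Gamma_?(X,P_{K'})$, so the map is a quasi-isomorphism.

\emph{Duality.} For the same reason, perfectness of the pairing
\[
 \oR\Gamma_c(X,P\ten\bD)\ten_R\oR\Gamma(X,P^{\vee})\to R[-d]
\]
need only be checked when $R=K'$ is a field, where we take $R^o=\cO_{K'}$. The cohomology sheaves of $P$ are then locally free, so by the five lemma we may assume that $P=\Lambda[1/\varpi]$ as in Lemma \ref{latticelemma}. The measure is $\Zl$-valued, so the pairing is defined over $\cO_{K'}$. By Nakayama's lemma we may reduce to the residue field $\kappa$, and then by the five lemma to a simple $\kappa[G]$-module, with $G$ finite. If $J$ is the radical of $\Fl[G]$, then $(\Fl[G]/J)\ten_{\Fl}\kappa$ is semisimple because $\Fl$ is perfect, so it has our module as a direct summand. The claim therefore follows from duality modulo $\ell$ for $L=\Fl[G]/J$.

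Finally, let $N$ be a perfect module over $(X,A)$. By (i), $\bar N$ is the base change of a perfect module $P$ over an affinoid subalgebra $R$ of $\bar A$. Any quasi-dagger $\bar A$-algebra $R'$ is an increasing union of affinoid $R$-algebras, and by \eqref{descent} $\oR\Gamma_?$ commutes with filtered colimits of uniformly bounded complexes. Thus $\oR\Gamma_?(X,P_{R'})\simeq\oR\Gamma_?(X,P)\ten_RR'$. Apply these results to the twists of $P$ and $P^{\vee}$ by powers of $\bE$. Twisting does not change $[a,b]$, so we obtain (a) and (b) of Definition \ref{wddef}.
\end{proof}

\begin{remark}
Normality served to produce lattices. On an arbitrary pair, one can instead assume as in \cite[Examples 3.19]{Pri} that $\bar N$ comes from a constructible complex $L$ over an $\ell$-adically complete Noetherian ring, and that the analogues of (a) and (b) hold for $L/\ell$. Those conditions say that certain derived complete complexes are perfect or acyclic. They therefore lift from $L/\ell$ to $L$ and to its base changes to the rings $R^o$. Inverting $\ell$ and taking unions then gives weak duality.
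\end{remark}

\subsection{Poincar\'e, Tate and Poitou--Tate duality}

Take $\bE=\Zl(1)$, and let $(Y,\pd Y)$ be one of the following pairs, with $\ell$ invertible on $Y$. Local fields are non-Archimedean with finite residue field, and $\Sigma$ is a finite set of finite primes.
\[
\begin{array}{l|l|l|c|c}
 k&Y&\pd Y&b&w\\ \hline
 \text{separably closed field}&\Spec k&\emptyset&0&0\\
 \text{finite field}&\Spec k&\emptyset&1&0\\
 \text{local field}&\Spec k&\emptyset&2&1\\
 \text{local field}&\Spec\cO_k&\Spec k&3&1\\
 \text{number field}&\Spec\cO_{k,\Sigma}&\coprod_{v\in\Sigma}\Spec k_v&3&1
\end{array}
\]
In the last row, suppose for now that $\ell$ is odd or $k$ has no real place. Each pair then has a trace of degree $b$ and weight $w$ with the following property: for every constructible $\Fl$-complex $\cG$, the complex $\oR\Gamma_c(Y,\cG)$ has finite cohomology and is dual to $\oR\Hom_Y(\cG,\Fl(w))[b]$. This is elementary in the first two rows, and is \cite[I.2.3, II.1.8, II.3.1]{Mil} in the others.

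Let $p\co X\to Y$ be smooth, separated and of finite type, of relative dimension $e$. Choose a compactification $j\co X\to\bar X$ over $Y$, with complement $i\co Z\to\bar X$. Take a hypercover $Z_{\bt}$ of $Z$ by w-contractible affines, let $\tilde Z_q$ be the henselisation of $\bar X$ along $Z_q$, and put
\[
 T(X):=\tilde Z_{\bt}\by_{\bar X}X .
\]
We have $(i^*\cG)(Z_q)=\cG(\tilde Z_q)$ by \cite[\S 6.1]{BS}, so derived sections over $T(X)$ compute $\oR\Gamma(Z_{\proet},i^*\oR j_*-)$. Thus $T(X)$ gives the moduli functor of the punctured tubular neighbourhood used in \cite{Pri}. Choosing the hypercovers compatibly, let $\pd X$ be the double mapping cylinder of
\[
 T(X)\leftarrow T(X\by_Y\pd Y)\to X\by_Y\pd Y .
\]
This is just $X\by_Y\pd Y$ when $X=\bar X$, and just $T(X)$ when $Y$ is the spectrum of a field.

\begin{corollary}\label{arithcor}
Let $F$ be $n$-shifted symplectic, and put $d=b+2e$ and $m=w+e$. Then $\cM_X$ maps to $\cM_{\pd X}^{wd}$, which is $(n-d+1)$-shifted symplectic of weight $m$, and this map is Lagrangian.

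If $X=\bar X$, then $\cM_{\pd X}^{wd}=\cM_{\pd X}$. If in addition $Y$ is the spectrum of a field, then $\cM_X$ is $(n-d)$-shifted symplectic of weight $m$.

These statements also hold when $\ell=2$ and $k$ has real places.
\end{corollary}
\begin{proof}
Let $L$ be a finite $\Fl$-local system on $X$. The triangle $j_!\to\oR j_*\to i_*i^*\oR j_*$ and proper base change give $\oR\Gamma_c(X,L)\simeq\oR\Gamma_c(Y,\oR p_!L)$, and likewise for all $\ell$-power torsion sheaves. Composing the traces of $p$ and $Y$ therefore gives a trace of degree $d$ and weight $m$. Poincar\'e duality \cite[XVIII, 3.2.5]{SGA4} says that $p^!\Fl\simeq\Fl(e)[2e]$, so the dual of $\oR\Gamma_c(X,L(m))$ is
\[
 \oR\Hom_Y(\oR p_!L(m),\Fl(w))[b]\simeq\oR\Gamma(X,L^{\vee})[d].
\]
This is duality modulo $\ell$. Since $X$ is regular, Propositions \ref{Lagprop} and \ref{normalprop} apply. If $X=\bar X$, then $\pd X$ is a disjoint union of smooth proper schemes over local fields, so Proposition \ref{normalprop} applies to it as well.

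If $\ell=2$ and $k$ has real places, let $X'\to X$ be the \'etale double cover given by $k(\sqrt{-1})$. Define the trace on $X$ by pulling classes back to $X'$. As $2$ is invertible in $K$, each $\Gamma_?(P)$ is the invariant direct summand of its analogue on $X'$. The pairing on $X'$ is invariant under the involution, so weak duality descends to $X$. On $\pd X$ the trace has only been doubled, which does not affect weak duality.
\end{proof}

\begin{examples}
The stack of perfect complexes is $2$-shifted symplectic, as is $BG$ for an affine algebraic group with an invariant inner product on its Lie algebra \cite{PTVV}. Take $F$ to be one of these.
\begin{enumerate}
\item Over a separably closed field we may trivialise $\Zl(1)$ and discard the weights. Moduli of $\ell$-adic complexes or $G$-torsors on a smooth variety of dimension $e$ are then $(2-2e)$-shifted symplectic in the proper case. In general, they are $(3-2e)$-shifted Lagrangian over moduli on the punctured tubular neighbourhood.
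\item For $X=\Spec\cO_{k,\Sigma}$, the product $\prod_{v\in\Sigma}\cM_{\Spec k_v}$ of the weighted moduli of local Galois representations is $0$-shifted symplectic of weight $1$, and restriction from global representations is Lagrangian. This is Kim's conjecture in the form proved in \cite{Pri}, now at every point.
\end{enumerate}
\end{examples}

\begin{thebibliography}{PTVV}

\bibitem[AKSZ]{AKSZ} M.~Alexandrov, M.~Kontsevich, A.~Schwarz and O.~Zaboronsky. The geometry of the master equation and topological quantum field theory. \emph{Internat. J. Modern Phys. A}, 12:1405--1429, 1997.

\bibitem[Ant]{Ant} J.~Ant\'onio. Moduli of $\ell$-adic pro-\'etale local systems for smooth non-proper schemes. arXiv:1904.08001, 2019.

\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert. \emph{Non-Archimedean analysis}. Springer, 1984.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze. The pro-\'etale topology for schemes. \emph{Ast\'erisque}, 369:99--201, 2015.

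\bibitem[Cal]{Cal} D.~Calaque. Lagrangian structures on mapping stacks and semi-classical TFTs. \emph{Contemp. Math.}, 643:1--23, 2015.

\bibitem[CS]{CS} D.~Calaque and P.~Safronov. Shifted cotangent bundles, symplectic groupoids and deformation to the normal cone. arXiv:2407.08622, 2024.

\bibitem[GK]{GK} E.~Grosse-Kl\"onne. Rigid analytic spaces with overconvergent structure sheaf. \emph{J. Reine Angew. Math.}, 519:73--95, 2000.

\bibitem[GR]{GR} V.~Ginzburg and N.~Rozenblyum. Gaiotto's Lagrangian subvarieties via derived symplectic geometry. \emph{Algebr. Represent. Theory}, 21:1003--1015, 2018.

\bibitem[G\"un]{Gun} U.~G\"untzer. Modellringe in der nichtarchimedischen Funktionentheorie. \emph{Indag. Math. (Proceedings)}, 70:334--342, 1967.

\bibitem[HHL+]{HHL} P.~J. Haine, T.~Holzschuh, M.~Lara, C.~Mair, L.~Martini and S.~Wolf. The condensed homotopy type of a scheme. With an appendix by B.~Zavyalov. arXiv:2510.07443, 2025.

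\bibitem[HRS]{HRS} T.~Hemo, T.~Richarz and J.~Scholbach. Constructible sheaves on schemes. \emph{Adv. Math.}, 429:109179, 2023. arXiv:2305.18131.

\bibitem[Kim]{Kim} M.~Kim. Arithmetic gauge theory: a brief introduction. \emph{Mod. Phys. Lett. A}, 33(29):1830012, 2018.

\bibitem[KPX]{KPX} K.~S. Kedlaya, J.~Pottharst and L.~Xiao. Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules. \emph{J. Amer. Math. Soc.}, 27:1043--1115, 2014.

\bibitem[Lur]{Lur} J.~Lurie. \emph{Derived algebraic geometry}. PhD thesis, M.I.T., 2004.

\bibitem[Mef]{Mef} P.~Meffle. The pro-\'etale homotopy type. arXiv:2503.18726, 2025.

\bibitem[Mil]{Mil} J.~S. Milne. \emph{Arithmetic duality theorems}. BookSurge, second edition, 2006.

\bibitem[Nek]{Nek} J.~Nekov\'a\v{r}. Selmer complexes. \emph{Ast\'erisque}, 310, 2006.

\bibitem[Pap]{Pap} G.~Pappas. Volume and symplectic structure for $\ell$-adic local systems. \emph{Adv. Math.}, 387:107836, 2021.

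\bibitem[Pot]{Pot} J.~Pottharst. Analytic families of finite-slope Selmer groups. \emph{Algebra Number Theory}, 7:1571--1612, 2013.

\bibitem[Pri]{Pri} J.~P. Pridham. Shifted symplectic structures on derived analytic moduli of $\ell$-adic local systems and Galois representations. arXiv:2205.02292.

\bibitem[PTVV]{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi. Shifted symplectic structures. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 117:271--328, 2013.

\bibitem[Sch]{Sch} P.~Schneider. \emph{Nonarchimedean functional analysis}. Springer, 2002.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L. Verdier. \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3. Lecture Notes in Mathematics 305. Springer, 1973.

\end{thebibliography}

\end{document}
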